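\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\beta_{\mathrm i}}
\newcommand{\rb}{\varrho_\beta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\As}{\mathsf A}

\begin{document}

\title{Equivalence of quantum detailed balance conditions and probe-stable fluctuation relations}
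\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum detailed balance is known to imply a fluctuation relation for the heat that a thermalizing system exchanges in forward time, and the converse is known to fail. We prove that the converse holds once the relation is required to survive energy-conserving coupling of the system to a probe. A thermalizing semigroup obeys detailed balance in the GNS sense if and only if the relation holds with every probe whose coupling is odd. Probes with at most twenty levels suffice, whatever the dimension and spectrum of the system. A thermalizing semigroup or channel obeys KMS detailed balance with time reversal, up to a time translation of the reversal operator, if and only if the relation holds with every time-reversal symmetric probe. In both cases one moment at one initial temperature is enough, for instance the third moment of the heat at equilibrium. Three examples delimit these results. One shows that KMS detailed balance without time reversal does not imply the fluctuation relation.
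\end{abstract}
\maketitle

\section{Introduction}

A system in contact with a heat bath relaxes to a Gibbs state, but the state it reaches says little about how it gets there. Detailed balance is the finer statement that the equilibrium motion has no preferred direction of time. Its quantum versions \cite{Alicki,KFGV,FU07,FU10} differ in the scalar product placed on observables (GNS or KMS) and in whether a time-reversal operator appears. They can fail for thermalizing dynamics \cite{ASG}, and the differences between them matter for recent nonsecular master equations \cite{CKG,SA,PC}.

Fluctuation relations express reversibility through measurable probabilities. The exchange relation of Jarzynski and W\'ojcik \cite{JW} compares the probabilities of absorbing and releasing a given amount of heat. It was obtained for Markovian open systems in Ref.~\cite{RGR}, and has been generalized to strong coupling \cite{WA} and to nonthermal asymptotic states \cite{HG}. Ramezani, Benatti, Floreanini, Marcantoni, Golshani, and Rezakhani \cite{Source} derived this quantum fluctuation relation (QFR) from two quantum detailed balance (QDB) conditions, and observed that the implication cannot be reversed. The obstacle is that two energy measurements test only transitions between populations, while QDB also constrains coherences.

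Existing characterizations of QDB use much more than two energy measurements. Some use entangled states of two copies of the system \cite{FR,DS,RLC}. Soret, Cavina, and Esposito \cite{SCE} work with a generator that carries counting fields for the baths. Luo \emph{et al.}\ \cite{Luo} characterize GNS-balanced generators by their microscopic realizations. Closest to our aim, Benoist, Cuneo, Jak\v si\'c, and Pillet \cite{BCJP} prove that an irreducible channel obeys KMS detailed balance, for some admissible reversal, exactly when an associated informationally complete instrument with an implementable reversal has zero entropy production. That criterion involves an informationally complete measurement of the environment at every step, and records of arbitrary length.

In this paper we show that the QFR itself characterizes QDB, provided it is imposed on the system together with a probe. Stability under auxiliary systems is a familiar requirement from complete positivity, complete passivity \cite{PW}, and the characterization of thermal reservoirs in Ref.~\cite{KFGV}. Here it turns both implications of Ref.~\cite{Source} into equivalences. The test uses a thermal product state, a constant coupling, and two measurements of the total energy. It needs no access to the environment. At equilibrium it reduces to the third-moment test of time reversal due to Pomeau \cite{Pomeau}, which thereby becomes sufficient as well as necessary.

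Section~\ref{sec:dyn} introduces the dynamics and the probes. Sections~\ref{sec:qfr} and \ref{sec:qdb} put the QFR and the QDB conditions into a common form. The equivalences are proved in Sec.~\ref{sec:main} and illustrated in Sec.~\ref{sec:ex}. Section~\ref{sec:sum} is a summary, and an appendix treats discrete time.

\section{Thermalizing dynamics and probes}
\label{sec:dyn}

The system has the Hamiltonian $H=\sum_{n=1}^dE_n\kb nn$, which may be degenerate but is not a multiple of the identity. We fix $0<\beta<\infty$ and write $\rb=e^{-\beta H}/\Tr[e^{-\beta H}]=\sum_np_n\kb nn$. We set $\ad_A=[A,\cdot]$ and $\Ad_U=U\cdot U^\dagger$. The dual of a linear map is defined by $\Tr[\cO[A]B]=\Tr[A\,\cO^\sharp[B]]$, so that $\ad_A^\sharp=-\ad_A$.

The dynamics is either a Lindblad semigroup $\cG_\tau=e^{\tau\cL}$ with $\tau\geqslant0$, or the sequence $\cG_\tau=\cG^\tau$, $\tau=0,1,2,\dots$, of powers of a channel. In the second case we put $\cL=\cG-\id$. The transition rates are $k_{nm}=\bra n\cL[\kb mm]\ket n$.

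\medskip
\textbf{Definition:} The dynamics is \emph{admissible} if $\cL[\rb]=0$ and $k_{nm}>0$ for some pair with $E_n\neq E_m$.
\medskip

Every thermalizing dynamics of this kind, meaning that $\cG_\tau[\varrho]\to\rb$ for all states, is admissible. The limit is clearly stationary. Suppose all rates between different energies vanish. Then the Kraus operators, or the jump operators, commute with $H$. In continuous time, the blocks of $\cL[\rb]=0$ between different energies then force the Hamiltonian part of $\cL$ to commute with $H$ too. Energy is therefore conserved, which rules out thermalization. We assume only admissibility from now on.

\medskip
\textbf{Definition:} A \emph{probe} is a finite-dimensional system with a Hamiltonian $H_P$ and a Hermitian coupling $V$ that commutes with $H_0=H+H_P$. The joint dynamics has the generator
\begin{equation}
\cL\otimes\id-i\,\ad_{H_P+V}.
\end{equation}
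In discrete time the coupling is a unitary $U$ commuting with $H_0$, and one joint step is $\Ad_U\circ(\cG\otimes\id)$.
\medskip

The coupling conserves $H_0$, so any change of $H_0$ is heat that has passed through the system. Identity factors will be omitted.

It is convenient to symmetrize the dynamics. With $\cJ[A]=e^{-\beta H/4}Ae^{-\beta H/4}$, let
\begin{equation}
\cS_\tau=\cJ^{-1}\cG_\tau\cJ,\qquad \cM=\cJ^{-1}\cL\cJ .
\end{equation}
These maps preserve Hermiticity. Stationarity and trace preservation read
\begin{equation}
\label{eq:fix}
\cM[e^{-\beta H/2}]=\cM^\sharp[e^{-\beta H/2}]=0 .
\end{equation}
The same transformation, with $H_0$ in place of $H$, turns the joint dynamics into
\begin{equation}
\cS^P_\tau=e^{\tau(\cM-i\,\ad_{H_P+V})}\qquad\text{or}\qquad \cS^P_\tau=(\Ad_U\cS_1)^\tau .
\end{equation}

\section{Quantum fluctuation relation (QFR)}
\label{sec:qfr}

Prepare the system and the probe in the Gibbs state of $H_0$ at inverse temperature $\bi$, and measure $H_0$ at times $0$ and $\tau$. Let $\Pi_E$ be the spectral projectors of $H_0$ and $\cG^P_\tau$ the joint dynamics. The absorbed heat $Q$ has the distribution
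\begin{equation}
P_\tau(Q)=\sum_{E'-E=Q}\frac{e^{-\bi E}}{\Tr[e^{-\bi H_0}]}\,\Tr\big[\Pi_{E'}\cG^P_\tau[\Pi_E]\big].
\end{equation}
The QFR is the statement
\begin{equation}
\label{eq:qfr}
P_\tau(Q)=e^{\Delta\beta\,Q}P_\tau(-Q)\quad\text{for all }Q,\qquad \Delta\beta=\bi-\beta .
\end{equation}
For a one-level probe with trivial coupling, this is the relation studied in Ref.~\cite{Source}.

Equation~\eqref{eq:qfr} says that $e^{-\Delta\beta Q/2}P_\tau(Q)$ is even. It therefore implies the \emph{moment condition}
\begin{equation}
\label{eq:mom}
\big\langle Q^{r}e^{-\Delta\beta\,Q/2}\big\rangle_\tau=0,\qquad
r=\begin{cases}1,&\bi\neq\beta,\\ 3,&\bi=\beta.\end{cases}
\end{equation}
We take $r=3$ at equilibrium because there the first moment vanishes by stationarity alone.

Throughout, $x=\bi/2+\xi$ and $y=\bi/2-\xi$. For a linear map $\cO$ on joint operators, define
\begin{equation}
Z_\cO(\xi)=\Tr\big[e^{-yH_0}\,\cO[e^{-xH_0}]\big],\qquad \As(\cO)=\partial_\xi^{\,r}Z_\cO(0).
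\end{equation}
Inserting the spectral projectors gives
\begin{equation}
Z_{\cS^P_\tau}(\xi)=\Tr[e^{-\bi H_0}]\,\big\langle e^{(\xi-\Delta\beta/2)Q}\big\rangle_\tau .
\end{equation}
Thus the QFR means that $Z_{\cS^P_\tau}$ is even, and the moment condition means that $\As(\cS^P_\tau)=0$. Two properties will be used repeatedly. First,
\begin{equation}
\label{eq:dual}
Z_{\cO^\sharp}(\xi)=Z_\cO(-\xi),\qquad \As(\cO^\sharp)=-\As(\cO).
\end{equation}
Second, $Z_\cO$ is unchanged when $\cO$ is composed, on either side, with conjugation by a unitary that commutes with $H_0$.

\section{Quantum detailed balance (QDB)}
\label{sec:qdb}

For $s\in[0,1]$, let $\star$ denote the adjoint with respect to the scalar product $\Tr[\rb^{1-s}A^\dagger\rb^{\,s}B]$. The value $s=0$ is the GNS case and $s=1/2$ is the KMS case.

A \emph{time reversal} is an antiunitary $\Theta$ with $\Theta^2=\pm1$ that commutes with the Hamiltonian. The associated linear map $\cT[A]=\Theta A^\dagger\Theta^\dagger$ reverses products, fixes every function of $H$, and satisfies
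\begin{equation}
\label{eq:T}
\cT^2=\id,\qquad\cT^\sharp=\cT,\qquad\cT\,\ad_A\,\cT=-\ad_{\cT[A]} .
\end{equation}
We use the two conditions considered in Ref.~\cite{Source}, which follow Refs.~\cite{Alicki,FU07,FU10}.

\medskip
\textbf{Definition 1.} A Lindblad semigroup satisfies QDB1 if $\cL^\sharp-\cL^{\sharp\star}=2i\,\ad_H$.

\medskip
\textbf{Definition 2.} A dynamics satisfies QDB2 for $\Theta$ if $\cG_\tau^{\sharp\star}=\cT\cG^\sharp_\tau\cT$ for all $\tau$.
\medskip

We call the dynamics \emph{covariant} if it commutes with $\ad_H$. The following facts are standard \cite{Alicki,FU07}.

\begin{lemma}
\label{lem:qdb}
For $s=1/2$, QDB1 and QDB2 are equivalent, respectively, to
\begin{align}
\cM^\sharp-\cM&=2i\,\ad_H,\label{eq:qdb1}\\
\cT\cS_\tau^\sharp\cT&=\cS_\tau\quad\text{for all }\tau.\label{eq:qdb2}
\end{align}
For $s\neq1/2$, each is equivalent to the same equation together with covariance.
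\end{lemma}

\begin{proof}
Let $\Gamma_s[A]=\rb^{\,s}A\rb^{1-s}$, and let $\cO$ be $\cL$ or $\cG_\tau$. Then $\cO^{\sharp\star}=\Gamma_s^{-1}\cO\Gamma_s$. Either QDB condition makes this map preserve Hermiticity. Since $(\Gamma_s[A])^\dagger=\Gamma_{1-s}[A^\dagger]$, it follows that $\cO$ commutes with $\Gamma_s\Gamma_{1-s}^{-1}=e^{(1-2s)\beta\,\ad_H}$. For $s\neq1/2$ this is covariance. If $s=1/2$ or $\cO$ is covariant, then $\cO^{\sharp\star}=\cJ^{-2}\cO\cJ^2$. Conjugating the two definitions by $\cJ$ then gives Eqs.~\eqref{eq:qdb1} and \eqref{eq:qdb2}.
\end{proof}

\section{QFR and QDB}
\label{sec:main}

A probe can break reversibility on its own, so the probes must be restricted by a symmetry. Each QDB condition has its own class.

\medskip
\textbf{Definition:} A probe is \emph{odd} if there is a unitary $\Lambda$ on the probe that commutes with $H_P$ and satisfies $\Lambda V\Lambda^\dagger=-V$. It is \emph{$\Theta$-symmetric} if it has a time reversal $\Theta_P$ such that the map $\cT_0$ associated with $\Theta\otimes\Theta_P$ fixes $V$ (or $U$ in discrete time).
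\medskip

For example, a resonant exchange coupling $A\otimes\sigma_++A^\dagger\otimes\sigma_-$ is odd, with $\Lambda=\sigma_z$. Note also that $Z_{\cT_0\cO\cT_0}=Z_\cO$.

\subsection{Information contained in the moment condition}

Two lemmas precede the main results. The first concerns a factor produced by the two energy measurements. Define
\begin{equation}
\mu_m(x)=e^{xE_m}\bra m\cM[e^{-xH}]\ket m,\qquad
\nu_m(y)=e^{yE_m}\Tr\big[e^{-yH}\cM[\kb mm]\big].
\end{equation}
Given indices $m,m',n,n'$ and a real number $\Omega$, put
\begin{equation}
F(\xi)=[\mu_{m'}(x)-\mu_m(x)]\,[\nu_{n'}(y)-\nu_n(y)],\qquad
h(\Omega)=\partial_\xi^{\,r}\big[e^{\xi\Omega}F(\xi)\big]_{\xi=0}.
\end{equation}
In this subsection $(\hat\cM,\hat\cS_\tau)$ stands for either $(\cM^\sharp,\cS^\sharp_\tau)$ or $(\cT\cM^\sharp\cT,\cT\cS_\tau^\sharp\cT)$. A hat on any other quantity means that it is computed from this pair.

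\begin{lemma}
\label{lem:slope}
The functions $h$ and $\hat h$ are affine. The indices $m,m',n,n'$ can be chosen so that $h$ has nonzero slope.
\end{lemma}

\begin{proof}
For $r=1$ we have $h(\Omega)=\Omega F(0)+F'(0)$. For $r=3$, both factors of $F$ vanish at $\xi=0$ by Eq.~\eqref{eq:fix}, so $h(\Omega)=3\Omega F''(0)+F'''(0)$. The same formulas hold with hats, because $\hat\cM$ also obeys Eq.~\eqref{eq:fix}.

For the slope we must show that neither $\mu_m(\bi/2)$ nor $\nu_m(\bi/2)$ is constant in $m$ when $r=1$. When $r=3$ we need the same for their derivatives at $\beta/2$. The rates satisfy $\sum_nk_{nm}=0$ and $\sum_mk_{nm}p_m=0$, and
\begin{equation}
\nu_m(y)=\sum_nk_{nm}e^{-(y-\beta/2)(E_n-E_m)} .
\end{equation}
Suppose the claim fails for $\nu$. For $r=1$ this gives $\sum_nk_{nm}f_n=Cf_m$ with $f_n=e^{-\Delta\beta E_n/2}$ and a constant $C$. For $r=3$ it gives $\sum_nk_{nm}f_n=C$ with $f_n=E_n$. In both cases, averaging with the weights $p_m$ shows that $C=0$. Expanding the square then gives
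\[
\sum_{n\neq m}k_{nm}p_m(f_n-f_m)^2=0 .
\]
All terms are nonnegative and $f$ separates different energies, so this contradicts admissibility.

Finally, $\mu_m$ is given by the same formula as $\nu_m$, with $k_{nm}$ replaced by $k_{mn}p_n/p_m$. These reversed rates have all the properties just used.
\end{proof}

We fix such indices from now on. A \emph{letter} $\lambda=(a,b,b',a';t)$ consists of four level indices and a time. Its amplitude and its frequency are
\begin{equation}
S(\lambda)=\bra a\cS_t[\kb b{b'}]\ket{a'},\qquad g(\lambda)=(E_a-E_b)-(E_{a'}-E_{b'}).
\end{equation}
Covariance means that $S(\lambda)=0$ whenever $g(\lambda)\neq0$. The conjugate letter $\bar\lambda=(a',b',b,a;t)$ has the complex conjugate amplitude and the opposite frequency.

For a \emph{word} $w=(\lambda_1,\dots,\lambda_\ell)$ with $\ell\geqslant0$, set
\begin{equation}
S(w)=\prod_jS(\lambda_j),\qquad\varphi(w)=\sum_j\delta_jt_j,\qquad \delta_j=E_{b'_j}-E_{b_j}+\sum_{i<j}g(\lambda_i).
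\end{equation}
The word is \emph{neutral} if $\sum_jg(\lambda_j)=0$.

\begin{lemma}
\label{lem:word}
Fix $\bi$, $\ell$, and $\kappa=\pm1$. Suppose that
\begin{equation}
\label{eq:hyp}
\As\big(e^{\tau(\cM-i\,\ad_{H_P+V})}\big)=\As\big(e^{\tau(\hat\cM-i\,\ad_{\kappa H_P+V})}\big)
\end{equation}
for all $\tau$ and all probes with at most $2\max(\ell+1,3)+4$ levels. Then every neutral word of length $\ell$ satisfies
\begin{equation}
\label{eq:word}
e^{-i\varphi(w)}S(w)=e^{-i\kappa\varphi(w)}\hat S(w).
\end{equation}
In discrete time, the hypothesis $\As((\Ad_U\cS_1)^\tau)=\As((\Ad_U\hat\cS_1)^\tau)$ likewise gives $S(w)=\hat S(w)$.
\end{lemma}

\begin{proof}
We treat continuous time here and discrete time in the appendix. Steps 1--3 apply to a neutral word of any length $\ell$ and use a probe with $N=2\ell+4$ levels.

\emph{1. A ring-shaped probe.} Extend the indices of the word by $a_0=m$, $a'_0=m'$, $a_{\ell+1}=b_{\ell+1}=n$, and $a'_{\ell+1}=b'_{\ell+1}=n'$. Let
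\[
\Omega_j=\sum_{i=1}^j(E_{a_i}-E_{b_i}),\qquad \Omega'_j=\sum_{i=1}^j(E_{a'_i}-E_{b'_i}).
\]
Neutrality gives $\Omega_{\ell+1}=\Omega'_{\ell+1}=:\Omega$. The probe has orthonormal levels $u_j$ and $u'_j$, $0\leqslant j\leqslant\ell+1$, with energies $\Omega_j-E_{a_j}$ and $\Omega'_j-E_{a'_j}$. For $1\leqslant j\leqslant\ell$, the difference of these two energies is $\delta_j$. Define the $N$ operators
\begin{align*}
B_{\rm in}&=\kb m{m'}\otimes\kb{u_0}{u'_0},&
B_j&=\kb{b_j}{a_{j-1}}\otimes\kb{u_j}{u_{j-1}},\\
B_{\rm out}&=\kb{n'}n\otimes\kb{u'_{\ell+1}}{u_{\ell+1}},&
B'_j&=\kb{a'_{j-1}}{b'_j}\otimes\kb{u'_{j-1}}{u'_j},
\end{align*}
where $1\leqslant j\leqslant\ell+1$. Each connects two states of equal total energy, and so commutes with $H_0$. Their probe factors are the edges of one directed ring,
\[
u'_0\to u_0\to u_1\to\dots\to u_{\ell+1}\to u'_{\ell+1}\to\dots\to u'_0 .
\]
Label these operators $B_\alpha$ and take
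\begin{equation}
V=W+\sum_\alpha\big(z_\alpha B_\alpha+\bar z_\alpha B_\alpha^\dagger\big),
\end{equation}
where $z_\alpha\in\mathbb C$ and $W$ is any real diagonal matrix on the probe. Then $e^{iWt}B_\alpha e^{-iWt}=e^{i\theta_\alpha t}B_\alpha$. The only constraint on the real numbers $\theta_\alpha$ is $\sum_\alpha\theta_\alpha=0$.

\emph{2. Resolving the times.} Put $\cM_0=\cM-i\,\ad_{H_P}$ and $\hat\cM_0=\hat\cM-i\kappa\,\ad_{H_P}$. Both sides of Eq.~\eqref{eq:hyp} are convergent power series in $z_\alpha,\bar z_\alpha$, and we compare the coefficients of $\prod_\alpha z_\alpha$. The map $\ad_W$ commutes with $\cM_0$, and $W$ commutes with $H_0$. The Dyson series in the interaction picture of $W$ therefore gives, on the left,
\begin{equation}
\label{eq:dyson}
\int_{[0,\tau]^N}K(\boldsymbol\tau)\,e^{i\sum_\alpha\theta_\alpha\tau_\alpha}\,d\boldsymbol\tau .
\end{equation}
Here $K(\boldsymbol\tau)$ is $\As$ of the evolution generated by $\cM_0$ on $[0,\tau]$, with $-i\,\ad_{B_\alpha}$ inserted at time $\tau_\alpha$ for each $\alpha$.

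The phase depends only on the $N-1$ differences $\tau_\alpha-\tau_{\rm in}$, and the corresponding $N-1$ frequencies are arbitrary. By uniqueness of Fourier transforms, the integrals of $K$ and $\hat K$ over $\tau_{\rm in}$, at fixed differences, agree almost everywhere. For a fixed ordering of the insertions these integrals are continuous. They therefore agree for all differences with that ordering, and in the limit where some of the times merge.

Choose the chronological order $B_{\rm in},B_1,B'_1,\dots,B_{\ell+1},B'_{\ell+1},B_{\rm out}$. Let the gap between $B'_j$ and $B_{j+1}$ tend to $t_j$, and let all other gaps tend to zero. With $\tau=\sum_jt_j+\epsilon$ we find that
\begin{equation}
\label{eq:int}
\int_0^\epsilon\As\big(e^{(\epsilon-v)\cM_0}\,\cC\,e^{v\cM_0}\big)\,dv
\end{equation}
equals its hatted counterpart for every $\epsilon>0$, where
\[
\cC=-\ad_{B_{\rm out}}\,\cB_{\ell+1}\,e^{t_\ell\cM_0}\,\cB_\ell\cdots e^{t_1\cM_0}\,\cB_1\,\ad_{B_{\rm in}},\qquad
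\cB_j=-\ad_{B'_j}\ad_{B_j}.
\]
Both $\cC$ and $\cC^\sharp$ annihilate functions of $H_0$, and so does $\ad_{H_P}$. Hence the integral \eqref{eq:int} is $(\epsilon^3/6)\,\As(\cM\cC\cM)+O(\epsilon^4)$, and
\begin{equation}
\label{eq:MCM}
\As(\cM\cC\cM)=\As(\hat\cM\hat\cC\hat\cM).
\end{equation}

\emph{3. Evaluation.} We apply the maps in $\cM\cC\cM$ to $e^{-xH_0}$ one at a time. With $R=\cM[e^{-xH}]$, the first two produce $X\otimes\kb{u_0}{u'_0}$, where
\[
X=e^{xE_{m'}}\kb m{m'}R-e^{xE_m}R\kb m{m'},\qquad\bra mX\ket{m'}=\mu_{m'}(x)-\mu_m(x).
\]
On an operator $A\otimes\kb{u_{j-1}}{u'_{j-1}}$, the factor $B_j$ can act only from the left, and $B'_j$ then only from the right. Thus
\[
\cB_j\big[A\otimes\kb{u_{j-1}}{u'_{j-1}}\big]=\bra{a_{j-1}}A\ket{a'_{j-1}}\;\kb{b_j}{b'_j}\otimes\kb{u_j}{u'_j}.
\]
The next factor $e^{t_j\cM_0}$ applies $\cS_{t_j}$ and multiplies by $e^{-i\delta_jt_j}$. After $\cB_{\ell+1}$ we therefore have
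\[
[\mu_{m'}(x)-\mu_m(x)]\,e^{-i\varphi(w)}S(w)\;\kb n{n'}\otimes\kb{u_{\ell+1}}{u'_{\ell+1}} .
\]
The commutator with $B_{\rm out}$ turns the operator in this expression into the projector on $\ket{n',u'_{\ell+1}}$ minus the projector on $\ket{n,u_{\ell+1}}$. Both states have energy $\Omega$. Applying $\cM$ and tracing against $e^{-yH_0}$ gives
\[
Z_{\cM\cC\cM}(\xi)=-e^{-y\Omega}F(\xi)\,e^{-i\varphi(w)}S(w).
\]
The hatted calculation is the same, with $\kappa\varphi$ in place of $\varphi$. Equation~\eqref{eq:MCM} becomes
\begin{equation}
\label{eq:ring}
h(\Omega)\,e^{-i\varphi(w)}S(w)=\hat h(\Omega)\,e^{-i\kappa\varphi(w)}\hat S(w).
\end{equation}

\emph{4. Removing the factor $h$.} By admissibility there is a letter $\lambda_*=(a,b,b,a;t)$ with $\omega=E_a-E_b\neq0$ and $\gamma=S(\lambda_*)>0$. One can take $t$ small, or $t=1$ in discrete time. Appending $\lambda_*$ to a neutral word keeps it neutral, leaves $\varphi$ unchanged, and adds $\omega$ to $\Omega$. The words made of $q$ copies of $\lambda_*$ give
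\begin{equation}
\label{eq:powers}
\gamma^qh(q\omega)=\hat\gamma^q\hat h(q\omega),\qquad q=0,1,2,3 .
\end{equation}
Since $\hat h$ is affine, the right side obeys the recurrence $f_{q+2}-2\hat\gamma f_{q+1}+\hat\gamma^2f_q=0$. Let $c\neq0$ be the slope of $h$. Applied to the left side, the recurrence reads
\[
(\gamma-\hat\gamma)^2h(q\omega)+2\gamma(\gamma-\hat\gamma)c\,\omega=0,\qquad q=0,1 .
\]
The difference of these two equations is $(\gamma-\hat\gamma)^2c\,\omega=0$, so $\hat\gamma=\gamma$. Equation~\eqref{eq:powers} then gives $\hat h=h$.

Now apply Eq.~\eqref{eq:ring} to $w$ and to $(w,\lambda_*)$. At least one of $h(\Omega)$ and $h(\Omega+\omega)$ is nonzero, and Eq.~\eqref{eq:word} follows. No word longer than $\max(\ell+1,3)$ was used.
\end{proof}

The same calculation shows that some restriction on the probes is unavoidable. If the moment condition held for all probes with at most six levels, Steps 1--3 with zero on the right side would give $h(0)=h(\omega)=0$. This contradicts Lemma~\ref{lem:slope}.

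\subsection{The first QDB condition}

\begin{theorem}
\label{thm:1}
For an admissible Lindblad semigroup and any $s\neq1/2$, the following are equivalent.
\begin{enumerate}
\item[(i)] QDB1 holds.
\item[(ii)] The QFR \eqref{eq:qfr} holds for every odd probe, every $\bi$, and every $\tau$.
\item[(iii)] For one value of $\bi$, the moment condition \eqref{eq:mom} holds for every $\tau$ and every odd probe with at most $20$ levels.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:qdb}, the map $\cD=\cM+i\,\ad_H$ is covariant and satisfies $\cD^\sharp=\cD$. The generator of $\cS^P_\tau$ is $\cD-i\,\ad_V-i\,\ad_{H_0}$. Its last term commutes with the others and drops out of $Z$. The dual of the remainder is
\[
\cD+i\,\ad_V=\Ad_\Lambda(\cD-i\,\ad_V)\Ad_\Lambda^{-1}.
\]
By Eq.~\eqref{eq:dual}, $Z_{\cS^P_\tau}$ is even.

(ii)$\Rightarrow$(iii) was shown in Sec.~\ref{sec:qfr}.

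(iii)$\Rightarrow$(i). Let $(H_P,V)$ be any probe with at most $10$ levels. The direct sum $(H_P\oplus H_P,\,V\oplus(-V))$ is odd, with $\Lambda$ exchanging the summands. Its moment condition is
\[
\As\big(e^{\tau(\cM-i\,\ad_{H_P+V})}\big)+\As\big(e^{\tau(\cM-i\,\ad_{H_P-V})}\big)=0 .
\]
Applying Eq.~\eqref{eq:dual} to the second term gives Eq.~\eqref{eq:hyp} with $\hat\cM=\cM^\sharp$ and $\kappa=-1$. Hence Eq.~\eqref{eq:word} holds for neutral words of length one and two.

For any letter, the word $(\lambda,\bar\lambda)$ is neutral and has $\varphi=g(\lambda)t$. Therefore
\[
|S(\lambda)|^2=e^{2ig(\lambda)t}\,|\hat S(\lambda)|^2 .
\]
If $g(\lambda)\neq0$, both amplitudes vanish outside a discrete set of times, and by continuity they vanish at all times. The dynamics is thus covariant.

If $g(\lambda)=0$, the one-letter word is neutral and has $\varphi=(E_{b'}-E_b)t$. Together, the two cases give every matrix element of the identity
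\[
\cS_t\,e^{it\,\ad_H}=\cS_t^\sharp\,e^{-it\,\ad_H}.
\]
Its derivative at $t=0$ is Eq.~\eqref{eq:qdb1}, and Lemma~\ref{lem:qdb} gives (i).
\end{proof}

In particular, QDB1 with $s\neq1/2$ holds if and only if $\langle Q^3\rangle_\tau=0$ at equilibrium for all $\tau$ and all odd probes with at most $20$ levels. Covariance is a conclusion of the theorem, so every noncovariant admissible semigroup fails this test. By analyticity in $\tau$ and $V$, it is enough to impose (iii) for short times and weak couplings.

Some authors allow a Lamb-shifted Hamiltonian $H'$, commuting with $H$, on the right side of Definition~1. That version is covered by applying the theorem to $\cL+i\,\ad_{H'-H}$.

\subsection{The second QDB condition}

Let $\mathbb G$ be the closure of the group $\{e^{-iHt}:t\in\mathbb R\}$. For $Y\in\mathbb G$ we have $\Theta Y\Theta^\dagger=Y^\dagger$, so $Y\Theta$ is again a time reversal. We call it a \emph{time translate} of $\Theta$.

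\begin{theorem}
\label{thm:2}
For an admissible dynamics in continuous or discrete time and a time reversal $\Theta$, the following are equivalent.
\begin{enumerate}
\item[(i)] QDB2 holds with $s=1/2$ for some time translate of $\Theta$.
\item[(ii)] The QFR \eqref{eq:qfr} holds for every $\Theta$-symmetric probe, every $\bi$, and every $\tau$.
\item[(iii)] For one value of $\bi$, the moment condition \eqref{eq:mom} holds for every $\tau$ and every $\Theta$-symmetric probe.
\end{enumerate}
If the dynamics is covariant, these statements are equivalent to QDB2 for $\Theta$ itself and any $s$, and probes with at most $20$ levels suffice in (iii).
\end{theorem}

The implication (i)$\Rightarrow$(ii) rests on Theorem~4 of Ref.~\cite{Source} and on the stability of QDB2 under symmetric energy-conserving couplings, an idea found in \AA berg's work \cite{Aberg}. The new content is the converse.

\begin{proof}
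(i)$\Rightarrow$(ii). Let QDB2 hold for $Y\Theta$, where $Y=\lim_ke^{-iHt_k}$. Given a $\Theta$-symmetric probe, pass to a subsequence along which $e^{-iH_Pt_k}$ converges to some $Y_P$. Then $Y\otimes Y_P=\lim_ke^{-iH_0t_k}$ commutes with the coupling. The probe is therefore also $Y\Theta$-symmetric, with reversal $Y_P\Theta_P$, and we may assume $Y=1$.

In continuous time, Eqs.~\eqref{eq:T} and \eqref{eq:qdb2} give $\cT_0(\cS^P_\tau)^\sharp\cT_0=\cS^P_\tau$. In discrete time the right side is $(\cS_1\Ad_U)^\tau=\Ad_U^{-1}\cS^P_\tau\Ad_U$ instead. In both cases $Z_{\cS^P_\tau}$ is even.

(ii)$\Rightarrow$(iii) is again immediate.

(iii)$\Rightarrow$(i). Take any probe, and let $\Theta_P$ be complex conjugation in an eigenbasis of $H_P$. The direct sum $(H_P\oplus H_P,\,V\oplus\cT_0[V])$ is $\Theta$-symmetric. Its reversal is $\Theta_P\oplus\Theta_P$ followed by the exchange of the summands. The contributions of the two summands to $\As$ add up to zero. By Eqs.~\eqref{eq:dual} and \eqref{eq:T}, the second contribution is
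\[
\As\big(e^{\tau(\cM-i\,\ad_{H_P+\cT_0[V]})}\big)=-\As\big(e^{\tau(\cT\cM^\sharp\cT-i\,\ad_{H_P+V})}\big).
\]
This gives Eq.~\eqref{eq:hyp} with $\hat\cM=\cT\cM^\sharp\cT$ and $\kappa=1$. In discrete time we use $U\oplus\cT_0[U]$ and the identity $\cT_0(\Ad_{\cT_0[U]}\cS_1)^\sharp\cT_0=\hat\cS_1\Ad_U$. In both cases Lemma~\ref{lem:word} yields
\begin{equation}
\label{eq:all}
S(w)=\hat S(w)\quad\text{for every neutral word }w .
\end{equation}

The words $(\lambda,\bar\lambda)$ show that $|\hat S(\lambda)|=|S(\lambda)|$. For a letter with nonzero amplitude, let $\zeta(\lambda)=\hat S(\lambda)/S(\lambda)$. This is a phase, and $\zeta(\bar\lambda)=\zeta(\lambda)^{-1}$. Finite sums of the frequencies of such letters form a subgroup of $\mathbb R$. On this subgroup define
\[
\chi\Big(\sum_jg(\lambda_j)\Big)=\prod_j\zeta(\lambda_j).
\]
If two words have the same total frequency, the first followed by the conjugate letters of the second is neutral. Equation~\eqref{eq:all} thus shows that $\chi$ is well defined. It is a homomorphism into the unit circle. Since the circle is a divisible group, $\chi$ extends to a homomorphism on $\mathbb R$, not necessarily continuous.

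Put $Y=\sum_n\chi(E_n)\kb nn$. By Kronecker's theorem, a diagonal unitary with entries $y_n$ lies in $\mathbb G$ exactly when $\prod_ny_n^{l_n}=1$ for all integers $l_n$ with $\sum_nl_nE_n=0$. Hence $Y\in\mathbb G$. The relation $\hat S(\lambda)=\chi(g(\lambda))S(\lambda)$ holds for all letters, and it says that
\[
\cT\cS_t^\sharp\cT=\Ad_Y\,\cS_t\,\Ad_Y^{-1}.
\]
The map associated with $Y^\dagger\Theta$ is $\Ad_Y^{-1}\cT=\cT\Ad_Y$. So this is Eq.~\eqref{eq:qdb2} for the time translate $Y^\dagger\Theta$.

If $\cS_t$ is covariant, so is $\hat\cS_t$. Neutral words of length one then already give $\hat\cS_t=\cS_t$, and they require doubled probes with at most $20$ levels. Lemma~\ref{lem:qdb} gives QDB2 for every $s$.
\end{proof}

For a general family of dynamical maps with no composition law, Theorem~\ref{thm:2} applies to each member that fixes $\rb$ and exchanges heat, through the powers of that member.

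\section{Examples}
\label{sec:ex}

The first example separates the two classes of probes and shows that the time translate in Theorem~\ref{thm:2} is needed. The second shows that probes are needed. The third shows that $s=1/2$ must be excluded from Theorem~\ref{thm:1}.

\subsection{A qubit with anisotropic damping}

The third example of Ref.~\cite{Source} has $H=\omega\sigma_z/2$ and $\cL^\sharp=i\,\ad_H+\mathcal E$. The map $\mathcal E$ has real eigenvalues and the eigenoperators $1$, $\sigma_x$, $\sigma_y$, and $\sigma_z-\Tr[\rb\sigma_z]$. The damping rates of $\sigma_x$ and $\sigma_y$ differ. The dynamics is therefore not covariant, and both QDB conditions fail for $s\neq1/2$.

For $s=1/2$, however, the four eigenoperators are orthogonal. They are also eigenoperators of $\cT$ when $\Theta$ is complex conjugation. Hence $\mathcal E^\star=\mathcal E=\cT\mathcal E\cT$, and both QDB conditions hold. By our theorems, this qubit obeys the QFR with every $\Theta$-symmetric probe and violates it with some odd probe.

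Now rotate the damping axes about $z$ by an angle $\omega t$ that is not a multiple of $\pi/2$. The rotated $\mathcal E$ no longer commutes with $\cT$. Thus QDB2 fails for $\Theta$, although it holds for the time translate $e^{-2iHt}\Theta$.

\subsection{The QFR without any form of QDB}

The remaining examples have the form
\begin{equation}
\label{eq:ex}
\cL=-i\,\ad_H+\Phi-\id,\qquad\Phi[\varrho]=\rb\Tr[\varrho]+\eta\,\cJ\cK\cJ^{-1}[\varrho].
\end{equation}
Here $\cK$ preserves Hermiticity, and $\cK$ and $\cK^\sharp$ annihilate $\rb^{1/2}$. Then $\Phi$ preserves the trace and fixes $\rb$. At $\eta=0$ the Choi matrix of $\Phi$ is positive definite, and all eigenvalues of $\cL$ except a simple zero have real part $-1$. For small $\eta>0$, Eq.~\eqref{eq:ex} is therefore a thermalizing Lindblad generator, with
\[
\cM[A]=-i[H,A]+\rb^{1/2}\Tr[\rb^{1/2}A]-A+\eta\,\cK[A].
\]

Take a qubit and $\cK[A]=D\,\Tr[\sigma_xA]$, where $D\neq0$ is real and diagonal with $\Tr[\rb^{1/2}D]=0$. Without a probe the QFR holds, because stationarity balances the only two population fluxes (Theorem~2 of Ref.~\cite{Source}).

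The map $\cM$ sends diagonal matrices to diagonal matrices, but $\cM^\sharp[D]$ contains a multiple of $\sigma_x$. This contradicts Eq.~\eqref{eq:qdb1}. It also contradicts Eq.~\eqref{eq:qdb2}, since every $\cT$ fixes the diagonal matrices. Both QDB conditions thus fail for every $s$ and every $\Theta$, and each class of probes detects the failure.

\subsection{KMS detailed balance without the QFR}

Take a qutrit with $E_1<E_2<E_3$ and $E_2-E_1\neq E_3-E_2$. Define
\[
X_{jk}=\kb jk+\kb kj,\qquad Y_{jk}=i\kb jk-i\kb kj,\qquad D_j=\kb jj-\sqrt{p_j/p_3}\,\kb33 ,
\]
and $\cK_{A,B}[\,\cdot\,]=A\,\Tr[B\,\cdot\,]+B\,\Tr[A\,\cdot\,]$. In Eq.~\eqref{eq:ex} choose
\[
\cK=\cK_{X_{12},D_1}+\cK_{Y_{12},D_2}-\cK_{X_{13}+Y_{13},X_{23}} .
\]
The map $\cD=\cM+i\,\ad_H$ satisfies $\cD^\sharp=\cD$, so QDB1 holds with $s=1/2$.

This generator also has the normal form assumed in Ref.~\cite{Source}, with traceless jump operators and Hamiltonian part $H$. Indeed, the traceless Hamiltonian part of a generator $\cO$ in that form is proportional to the anti-Hermitian part of $\sum_{jk}\cO[\kb jk]\kb kj$. For $\cO=\Phi-\id$ this sum is the Hermitian matrix $\rb-3$, because
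\[
\{X_{12},D_1\}+\{Y_{12},D_2\}-\{X_{13}+Y_{13},X_{23}\}=0 .
\]

Without a probe, the QFR at $Q=E_2-E_1$ is equivalent to $\bra2\cS_\tau[\kb11]\ket2=\bra1\cS_\tau[\kb22]\ket1$. Up to third order in $\tau$, the only term that can break this symmetry is $(\tau^3/6)\,\cD(-i\,\ad_H)\cD$. The off-diagonal parts of $\cD[\kb11]$ and $\cD[\kb22]$ are $\eta X_{12}$ and $\eta Y_{12}$, and $-i[H,X_{12}]=(E_2-E_1)Y_{12}$. Hence
\begin{equation}
\bra2\cS_\tau[\kb11]\ket2-\bra1\cS_\tau[\kb22]\ket1=\tfrac23\,\eta^2(E_2-E_1)\,\tau^3+O(\tau^4).
\end{equation}
The QFR fails at short times for every $\bi$. The implication from QDB1 to the QFR (Theorem~3 of Ref.~\cite{Source}) must therefore be restricted to $s\neq1/2$. Its proof separates populations from coherences by means of the map $\rb^{1-2s}\cdot\rb^{2s-1}$, which is the identity at $s=1/2$.

\section{Summary}
\label{sec:sum}

We have shown that the forward-time fluctuation relation characterizes quantum detailed balance once it is required to hold in the presence of energy-conserving probes. Odd probes single out GNS detailed balance, including the covariance that it entails. Time-reversal symmetric probes single out KMS detailed balance with time reversal, up to an unavoidable time translation, for channels as well as semigroups. In each case one moment at one initial temperature implies the full relation at all temperatures.

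The results concern exact identities for finite-dimensional systems. We do not claim that twenty levels is the smallest possible probe size, and we have not bounded the probe size in Theorem~\ref{thm:2} for noncovariant dynamics.

\appendix
\section{Proof of Lemma~\ref{lem:word} in discrete time}

Use the probe of Step 1, now with integer times $t_j$. Let $U_\alpha=\exp[-i(z_\alpha B_\alpha+\bar z_\alpha B^\dagger_\alpha)]$, labeled in the same way as the $B_\alpha$, and take
\[
U=e^{-iW}\,U_{\rm out}\,U'_{\ell+1}U_{\ell+1}\cdots U'_1U_1\,U_{\rm in}.
\]
The coefficient of $\prod_\alpha z_\alpha$ in $\As((\Ad_U\cS_1)^\tau)$ has the form \eqref{eq:dyson}, with a sum over $\boldsymbol\tau\in\{1,\dots,\tau\}^N$ in place of the integral. Each $-i\,\ad_{B_\alpha}$ is inserted after the $\tau_\alpha$th application of $\cS_1$. Insertions in the same step are ordered as in $U$.

This coefficient is a trigonometric polynomial in $N-1$ free frequencies. It therefore determines the sum of $K$ over $\tau_{\rm in}$ at fixed differences. Choose the differences as in Step 2, where zero gaps are now allowed directly, and put $\tau=\sum_jt_j+2$.

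Only $\tau_{\rm in}=1$ and $\tau_{\rm in}=2$ occur. The second term vanishes, because it ends with $\ad_{B_{\rm out}}$. The first is $\As(\cS_1\cC\cS_1)$, where $\cC$ now contains $\cS_{t_j}$ in place of $e^{t_j\cM_0}$. Since $\cS_1=\id+\cM$ and both $\cC$ and $\cC^\sharp$ annihilate functions of $H_0$, this term equals $\As(\cM\cC\cM)$. Equation~\eqref{eq:MCM} follows, and Steps 3 and 4 apply with the phases $e^{-i\varphi}$ omitted. \qed

\begin{thebibliography}{99}
\bibitem{Alicki} R. Alicki, Rep. Math. Phys. \textbf{10}, 249 (1976).
\bibitem{KFGV} A. Kossakowski, A. Frigerio, V. Gorini, and M. Verri, Commun. Math. Phys. \textbf{57}, 97 (1977).
\bibitem{FU07} F. Fagnola and V. Umanit\`a, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{10}, 335 (2007).
\bibitem{FU10} F. Fagnola and V. Umanit\`a, Commun. Math. Phys. \textbf{298}, 523 (2010).
\bibitem{ASG} R. Alicki, M. \v Sindelka, and D. Gelbwaser-Klimovsky, arXiv:2211.03070.
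\bibitem{CKG} C.-F. Chen, M. J. Kastoryano, and A. Gily\'en, arXiv:2311.09207.
\bibitem{SA} M. Scandi and \'A. M. Alhambra, arXiv:2505.20064.
\bibitem{PC} J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
\bibitem{JW} C. Jarzynski and D. K. W\'ojcik, Phys. Rev. Lett. \textbf{92}, 230602 (2004).
\bibitem{RGR} M. Ramezani, M. Golshani, and A. T. Rezakhani, arXiv:1710.09444.
\bibitem{WA} W. Wu and J.-H. An, arXiv:2401.15533.
\bibitem{HG} S. Hern\'andez-G\'omez \emph{et al.}, arXiv:2404.05310.
\bibitem{Source} M. Ramezani, F. Benatti, R. Floreanini, S. Marcantoni, M. Golshani, and A. T. Rezakhani, \emph{Quantum detailed balance conditions and fluctuation relations for thermalizing quantum dynamics}, arXiv:1810.09174.
\bibitem{FR} F. Fagnola and R. Rebolledo, Commun. Math. Phys. \textbf{335}, 547 (2015).
\bibitem{DS} R. Duvenhage and M. Snyman, J. Phys. A \textbf{48}, 155303 (2015).
\bibitem{RLC} D. Roberts, A. Lingenfelter, and A. A. Clerk, PRX Quantum \textbf{2}, 020336 (2021).
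\bibitem{SCE} A. Soret, V. Cavina, and M. Esposito, arXiv:2207.05719.
\bibitem{Luo} Y. Luo, J. Czartowski, F. Hubmann, S. Milz, and F. C. Binder, arXiv:2607.15376.
\bibitem{BCJP} T. Benoist, N. Cuneo, V. Jak\v si\'c, and C.-A. Pillet, arXiv:2511.00910.
\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58}, 273 (1978).
\bibitem{Pomeau} Y. Pomeau, J. Phys. (Paris) \textbf{43}, 859 (1982).
\bibitem{Aberg} J. \AA berg, Phys. Rev. X \textbf{8}, 011019 (2018).
\end{thebibliography}

\end{document}
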